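\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\setlist[enumerate]{label=(\alph*),itemsep=.4ex,topsep=.3ex}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Gaussian}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\title{\textbf{Optimal Nonlinear Anticodes in the Sum-Rank Metric}}
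\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a diametric theorem for the sum-rank metric over every finite field and for every block size $n\times m$ with $2\le n\le m$. If $r$ is even and lies at least a constant below the diameter of the space, then every largest $r$-anticode, linear or not, is the direct product of a ball and full matrix spaces. The constant does not depend on the number of blocks. We locate the relative diameter at which balls cease to be optimal. We also give an upper bound on nonlinear anticodes for all diameters and for blocks of mixed sizes, which determines their asymptotic rate.
\end{abstract}

{\small\textbf{\textit{MSC---}} 94B65, 05D05, 11T71}

\section{Introduction}

An $r$-\emph{anticode} in a metric space is a set of diameter at most~$r$. In a finite vector space $V$ with a translation-invariant metric, every $(d-1)$-anticode $A$ gives the \emph{Code-Anticode Bound} $|C|\le |V|/|A|$ for codes $C$ of minimum distance~$d$. To know the full strength of this bound, one has to find the largest anticodes.

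In the Hamming metric this was done by Kleitman~\cite{Kl} for the binary alphabet and by Ahlswede and Khachatrian~\cite{AK} in general. The maximum is attained by the product of a ball and a full space. See~\cite{KS} for a recent short proof of the underlying intersection theorem. In the rank metric the maximum is attained by a linear space, as follows from the existence of MRD codes~\cite{De}. Recent work in that setting includes spectral bounds~\cite{ACKJT} and a version for pairs of sets~\cite{ZLW}.

The sum-rank metric contains both of these metrics. Its optimal \emph{linear} anticodes were classified by Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR} and, for a different notion of optimality, in~\cite{CGL}. The authors of~\cite{BGR} also found an example in which a \emph{hybrid} anticode, the product of a ball and full matrix spaces, exceeds both the ball and every linear anticode. They suggested that the sum-rank metric behaves like the Hamming metric in this respect, and posed the description of the optimal nonlinear anticodes as an open problem.

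In this paper we confirm their suggestion for every field and every block size, for all even diameters apart from boundedly many at the top of the range. After the preliminaries, we prove in Section~\ref{S-Bound} an upper bound that holds for all parameters, including blocks of mixed sizes. For bounded blocks and positive relative diameter, hybrid anticodes attain it up to a factor $O(\sqrt t)$, where $t$ is the number of blocks. The bound comes from a sharp inequality for a single block.

In Section~\ref{S-Opt} we remove the factor $\sqrt t$ for blocks of equal size and show that every largest anticode is hybrid. For the precise statement, which also covers some odd diameters, see Theorem~\ref{T-Main}. In this range the best instance of the Code-Anticode Bound is therefore the Sphere-Packing Bound applied after deleting a suitable number of blocks. Below an explicit relative diameter no block should be deleted, and balls are the only optimal anticodes. We close with an example and with the cases that remain open.

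The proofs do not use shifting. They borrow the following ideas. Reducing a diametric problem to an entropy problem for one coordinate is classical; see~\cite{AA} for average distances. The coordinate-by-coordinate coupling is due to Marton~\cite{Ma}. The tensorization of maximal correlation, and its use in ruling out common functions, go back to Witsenhausen~\cite{Wi}. The Fourier argument in Section~\ref{S-Bound} takes place in Delsarte's bilinear forms scheme~\cite{De} and, following Friedgut~\cite{Fr}, uses eigenvalues that are polynomials in an auxiliary variable.

\section{Hybrid Anticodes}

Throughout, $\F=\F_q$ and logarithms are natural. We fix integers $1\le n_i\le m_i$ for $i\in[t]=\{1,\ldots,t\}$ and set
\[
 \Pi=\bigoplus_{i=1}^t\F^{n_i\times m_i},\qquad N=n_1+\dots+n_t .
\]
The \textbf{sum-rank} of $X\in\Pi$ is $\srk(X)=\sum_i\rk(X_i)$, and $d(X,Y)=\srk(X-Y)$. An \textbf{$r$-anticode} is a non-empty subset of $\Pi$ in which all distances are at most~$r$. We call it \textbf{optimal} if it has maximum cardinality among all $r$-anticodes.

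For a single block $G=\F^{n\times m}$ we write $Q=q^m$. Its \textbf{rank enumerator} is
\[
 W(z)=\sum_{j=0}^n a_jz^j,\qquad a_j=\Gaussian{n}{j}_q\prod_{i=0}^{j-1}(Q-q^i).
\]

\begin{definition}
A \textbf{mode} of $G$ is an element $c\in G\cup\{*\}$. We put $\varphi_c(x)=\rk(x-c)$ for $c\in G$, and $\varphi_*(x)=n/2$. For a tuple of modes $c=(c_1,\ldots,c_t)$ we put $\varphi_c(X)=\sum_i\varphi_{c_i}(X_i)$. The \textbf{hybrid $r$-anticodes} are the non-empty sets
\[
 A(c)=\{X\in\Pi\mid \varphi_c(X)\le r/2\}.
\]
\end{definition}

These are $r$-anticodes because $d(X,Y)\le\varphi_c(X)+\varphi_c(Y)$. The set $A(c)$ is the product of the full blocks with $c_i=*$ and a ball in the other blocks.

\begin{notation}
Let $0<z<1$ and $\beta=\log(1/z)$. Each mode defines a probability distribution $\nu_c=z^{\varphi_c}/Z_c$ on $G$, where $Z_c=W(z)$ for $c\in G$ and $Z_*=Q^nz^{n/2}$. We set
\[
 \Lambda(z)=\max\{W(z),\,Q^nz^{n/2}\}.
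\]
We write $\mu=\mu(z)$ and $\sigma^2$ for the mean and variance of the rank under $\nu_0$, and we put $w_j=a_jz^j$ and $w=w_1$. For a tuple of modes, $\nu_c$ and $Z_c$ denote the products over the blocks. Thus
\begin{equation}\label{e-size}
 |A(c)|=Z_c\,z^{-r/2}\sum_{j\le r/2}z^{r/2-j}\,\nu_c(\varphi_c=j).
\end{equation}
\end{notation}

\begin{lemma}\label{L-Basic}
Let $n\ge2$.
\begin{enumerate}
\item There is a unique $z_*\in(0,1)$ with $W(z_*)=Q^nz_*^{n/2}$. We have $W(z)>Q^nz^{n/2}$ for $z<z_*$, and $\mu_*:=\mu(z_*)<n/2$.
\item We have $w_{j+1}\le w_jw/(2^j(2^{j+1}-1))$. If $z\le z_*$, then $w\le1.6$, $\sum_{j\ge2}jw_j<0.93$ and $\mu<0.83$.
\item For $a\in[n]$, the difference $\nu_0(\rk\le n-a)-\mu/a$ has a positive lower bound on $(0,z_*]$.
\item For all $0\le k,l\le n$ there are matrices of ranks $k$ and $l$ at distance $\min\{n,k+l\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $W(z)z^{-n/2}$ is strictly convex in $\log z$ and tends to $\infty$ as $z\to0$. At $z=1$ it equals $Q^n$ and is increasing, since $a_j<a_{n-j}$ for $j<n/2$. So it takes the value $Q^n$ at exactly one smaller point, with negative derivative there.

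(b) The first claim follows from $a_{j+1}/a_j=(q^{n-j}-1)(Q-q^j)/(q^{j+1}-1)$. If $n=2$, then $z_*=1/a_2$ and $w\le(q+1)/(Q-q)\le 3/2$. If $n\ge3$ and $z=1.6/a_1$, then $W(z)<3.06<Q^nz^{n/2}$, except for $\F_2^{3\times3}$, where $W(z)<3<Q^nz^{n/2}$. Hence $a_1z_*\le1.6$. The other two bounds follow by inserting the resulting upper bounds on the $w_j$ into $\sum_{j\ge2}jw_j$ and $\sum_j(j-0.83)w_j$.

(c) We have to compare $\sum_jjw_j$ with $a\sum_{j\le n-a}w_j$. The former is less than $w+0.93$, and at most $11/6$ if $n=2$. The latter is at least $1+w$ if $a<n$, and equals $n$ if $a=n$.

(d) If $k+l\le n$, use diagonal matrices. Otherwise take an $n\times n$ matrix $y$ whose eigenvalues $0$ and $-1$ have geometric multiplicities $n-l$ and $n-k$. It can be built with one irreducible companion block if $k+l\ge n+2$, and with one Jordan block of size $2$ if $k+l=n+1$. Pad $y+I$ and $y$ with zero columns.
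\end{proof}

We also need some standard facts from probability; see~\cite{CT} for those on entropy. We write $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy and $\|\cdot\|$ for total variation distance. Then $2\|\alpha-\nu\|^2\le D(\alpha\|\nu)$ (Pinsker's inequality) and $\E_\alpha|\log(\alpha/\nu)|\le D(\alpha\|\nu)+2$. For every function $F$ and event $\mathcal E$,
\begin{equation}\label{e-DV}
 \E_\alpha F\le D(\alpha\|\nu)+\log\E_\nu e^F,\qquad
 \alpha(\mathcal E)\le\frac{D(\alpha\|\nu)+\log2}{\log(1/\nu(\mathcal E))}.
\end{equation}

Let $S_p$ be the sum of the ranks of $p$ independent matrices with law $\nu_0$. For fixed $G$, both $\mu$ and $\sigma^2$ are of order~$z$. As $pz\to\infty$ we have, uniformly in the integer~$j$,
\begin{equation}\label{e-LLT}
 \PP(S_p=j)=\frac{e^{-(j-\mu p)^2/(2\sigma^2p)}+o(1)}{\sigma\sqrt{2\pi p}},\qquad
 \sum_j|\PP(S_p=j+1)-\PP(S_p=j)|=O\Big(\frac1{\sqrt{pz}}\Big).
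\end{equation}
This holds even if $z\to0$. Indeed, each summand is a fair $\{0,1\}$-valued coin with probability $\Omega(z)$. This gives the second estimate, and it bounds the characteristic function of a summand by $e^{-\Omega(z\theta^2)}$ on $[-\pi,\pi]$. The first estimate then follows from the central limit theorem by Fourier inversion and dominated convergence. The same proof applies to blocks of finitely many different shapes.

Finally, let $X,Y$ be random tuples. Let $\alpha_i$ be the law of $X_i$ given $X_1,\ldots,X_{i-1}$, and define $\alpha_i'$ likewise for~$Y$. A \textbf{sequential coupling} draws $(X_i,Y_i)$ at step $i$ from a coupling of $\alpha_i$ and $\alpha_i'$. It preserves the laws of $X$ and $Y$, and $H(X)=\sum_i\E H(\alpha_i)$.

\section{An Anticode Bound for Arbitrary Blocks}\label{S-Bound}

In this section we prove the following result, where $\Lambda_i$ is the function $\Lambda$ of the $i$-th block.

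\begin{theorem}[\textbf{Hybrid Bound}]\label{T-Bound}
Every $r$-anticode $A\subseteq\Pi$ satisfies
\[
 |A|\le\inf_{0<z<1}\ z^{-r/2}\prod_{i=1}^t\Lambda_i(z).
\]
If $q$, $\max_im_i$ and $\varepsilon>0$ are fixed and $\varepsilon N\le r<N$, then some hybrid $r$-anticode attains this bound up to a factor $O(\sqrt t)$.
\end{theorem}

The main step is an inequality for one block. Call $(f,g,\delta)$ \textbf{admissible} if $\delta\in\N_0$, the functions $f,g:G\to\N_0$ both take the value $0$, and
\[
 d(x,y)\le f(x)+g(y)+\delta\quad\text{for all }x,y\in G .
\]
For such a triple we put $S(z)=z^\delta\sum_xz^{f(x)}\sum_yz^{g(y)}$.

\begin{theorem}\label{T-Block}
For every admissible triple and $0<z<1$ we have $S(z)\le\Lambda(z)^2$. Equality forces $f=g=0$ or $f=g=\varphi_c$ for some $c\in G$.
\end{theorem}

If $\delta\ge n$, then $S(z)\le Q^{2n}z^n$, with equality only if $f=g=0$. If $\delta=0$, then $f$ and $g$ vanish at a common point $c$, so $f,g\ge\varphi_c$ and $S(z)\le W(z)^2$. It therefore remains to prove strict inequality for $1\le\delta<n$, which we assume from now on. In this range $S(z)z^{-n}$ is strictly convex in $\log z$ and equals $Q^{2n}$ at $z=1$. Hence
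\begin{equation}\label{e-conv}
 S(z_0)\le Q^{2n}z_0^n\quad\Longrightarrow\quad S(z)<Q^{2n}z^n\ \text{ for all }z_0<z<1 .
\end{equation}

The \textbf{binary square case}, by which we mean $q=2$ and $m=n\ge3$, needs extra care. We set $k=n-2$ in that case and $k=n-1$ otherwise. We set $b=31/30$ in the binary square case with $n\ge7$, and $b=1$ otherwise. Let $x_i=q^i/Q$ and $\varepsilon=x_0+\dots+x_{k-1}$. If $k\ge2$, then $x_{k-1}\le1/8$, $\varepsilon\le1/4$ and $\varepsilon/k\le3/32$.

\begin{lemma}\label{L-Fourier}
There is $z_1\in(0,1)$ such that $S(z_1)\le Q^{2n}z_1^n$ for every admissible triple with $\delta\ge n-k$. If $k=1$, then $z_1=(Q-1)^{-2}$. If $k\ge2$, then $z_1\ge(Q-1)^{-2}$ and
\begin{equation}\label{e-z1}
 k\log(Q\sqrt{z_1})\le1.24\,\varepsilon+\log b .
\end{equation}
In the binary square cases $n=4,5,6$ we have $1/z_1\ge208,\,870,\,3594$, respectively.
\end{lemma}

\begin{proof}
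For $0\le j\le n$ define the polynomial $\theta_j(\zeta)=\prod_{i=0}^{j-1}(\zeta-q^i)/(Q-q^i)$. Let $\bar q$ and $v$ be the mean and variance of the numbers $1,q,\ldots,q^{k-1}$. Let $\mathbb D$ be the complex disk with center $\bar q$ and radius $R$, where
\[
 R^2=R_0^2-v,\qquad R_0^k=b^{-1}\prod_{i=0}^{k-1}(Q-q^i).
\]
By the AM--GM inequality, $R\le Q-\bar q$. Define $z_1$ by $1/\sqrt{z_1}=R-\bar q(\bar q-1)/R$. Then
\[
 R_0^2-v-2\bar q(\bar q-1)\le 1/z_1\le R^2\le(Q-1)^2,
\]
which gives the stated values. For $k\ge2$ we have $R_0^2\ge Q^2e^{-2(1.07\varepsilon+\log b)/k}\ge0.8Q^2$ and $v+2\bar q^2\le\frac2k\sum_{i<k}q^{2i}\le Q^2\varepsilon/(4k)$. These give~\eqref{e-z1}. They also give $R-\bar q\ge3Q/4$, and $R-\bar q\ge7Q/8$ if $b>1$. In all cases $0$ and $1$ are interior points of~$\mathbb D$.

\begin{claim}\label{cl-theta}
There are polynomials $\tilde\theta_j\equiv\theta_j\pmod{\zeta^k(\zeta-1)}$ with $|\tilde\theta_j|\le1$ on $\partial\mathbb D$, for $0\le j\le n$.
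\end{claim}

\begin{proof}
Let $\zeta\in\partial\mathbb D$. The mean of $|\zeta-q^i|^2$ over $i<k$ is $R_0^2$, so $|\theta_k|\le1/b$ by AM--GM. For real $s<Q$, the inequality $|\zeta-s|\le Q-s$ is equivalent to $2s(Q-\operatorname{Re}\zeta)\le Q^2-|\zeta|^2$. Since $\operatorname{Re}\zeta\le Q$, it holds for an initial segment of the values $s=q^i$. So $|\theta_j|$ first decreases and then increases with~$j$, and we may take $\tilde\theta_j=\theta_j$ for $j\le k$.

Put $\xi=\zeta/Q$ and $P=\prod_{i=1}^{k-1}(1-x_i/\xi)$, and expand $1/P=\sum_{l\ge0}h_l\xi^{-l}$. Then $0\le h_l\le h_1h_{l-1}$, and $\theta_k\xi/P$ is a constant multiple of $\zeta^k(\zeta-1)$. Define
\[
 \tilde\theta_{k+1}=\theta_k\,\frac{\xi-x_k-\xi/P}{1-x_k}=-\theta_k\,\frac{x_k+\sum_{l\ge1}h_l\xi^{1-l}}{1-x_k}.
\]
If $k=1$, the last fraction is $x_1/(1-x_1)\le1$. If $k\ge2$, then $|\xi|\ge3/4$, and $(x_k,h_1)$ is bounded by $(1/4,1/4)$ for $q=2$ and by $(1/3,1/6)$ for $q\ge3$. The fraction then has modulus at most $5/6$.

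In the binary square case we also need $j=k+2$. Here $x_k=1/4$ and $x_{k+1}=1/2$. With $h=3/4+h_1$ define
\[
 \tilde\theta_{k+2}=\tfrac83\theta_k\Big[(\xi-\tfrac14)(\xi-\tfrac12)-\frac{\xi^2-h\xi}{P}\Big]
 =\tfrac83\theta_k\Big[\tfrac18+\sum_{l\ge2}(hh_{l-1}-h_l)\xi^{2-l}\Big].
\]
The coefficients are non-negative, so the bracket is bounded by its value at a positive lower bound for~$|\xi|$. There we may use $P\ge1-h_1/\xi$. For $n=3$ the bracket equals $1/8$. For $4\le n\le6$ we have $h_1\le7/32$, and its value at $\xi=3/4$ is less than $3/8$. For $n\ge7$ its value at $\xi=7/8$ is at most $31/80=3b/8$.
\end{proof}

Let $\chi$ be a non-trivial additive character of $\F$, and define
\[
 K_\zeta(x)=\sum_{y\in G}\tilde\theta_{\rk y}(\zeta)\,\chi(\operatorname{tr}(xy^\top)).
\]

\begin{claim}\label{cl-K}
We have $K_1(x)=1$, and $K_\zeta(x)$ is divisible by $\zeta^{\min\{k,\,n-\rk x\}}$.
\end{claim}

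\begin{proof}
By Claim~\ref{cl-theta} we may replace $\tilde\theta_j$ by $\theta_j$. The first statement holds since $\theta_j(1)=0$ for $j\ge1$. The average of $K_\zeta$ over the matrices supported on the first $a$ rows is
\[
 \sum_j\Gaussian{n-a}{j}_q\prod_{i<j}(\zeta-q^i)=\zeta^{n-a}.
\]
As $K_\zeta(x)$ depends only on $\rk x$, the second statement follows by induction on~$a$.
\end{proof}

The pseudo-hyperbolic distance between $0$ and $1$ in $\mathbb D$ is $R/(R^2-\bar q(\bar q-1))=\sqrt{z_1}$. So there is a M\"obius map $\omega\mapsto\zeta(\omega)$ from the unit disk onto $\mathbb D$ with $\zeta(0)=0$ and $\zeta(\sqrt{z_1})=1$. Put $f'=f+\delta-(n-k)$. For independent uniform $x,y\in G$ let
\[
 \Phi(\omega)=\omega^{-k}\,\E\big[(\sqrt{z_1}\,\omega)^{f'(x)+g(y)}K_{\zeta(\omega)}(x-y)\big].
\]
Since $f'(x)+g(y)\ge k-\min\{k,n-d(x,y)\}$, Claim~\ref{cl-K} shows that $\Phi$ is holomorphic on the closed unit disk. Put $T=\E z_1^{f'}\,\E z_1^g$. Then $\Phi(\sqrt{z_1})=z_1^{-k/2}T$. On the unit circle, Claim~\ref{cl-theta} and Parseval's identity give $|\Phi|\le\sqrt T$. By the maximum principle $T\le z_1^k$, which is the assertion.
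\end{proof}

\begin{lemma}\label{L-Binary}
In the binary square case, $S(z)<\Lambda(z)^2$ for all $0<z<1$ and $1\le\delta<n$.
\end{lemma}

\begin{proof}
Until the last paragraph let $z=z_*$, $W=W(z)$, $M=W^2/z$ and $\kappa=\log(z/z_1)$. We locate $z$ by comparing the two sides of the equation in Lemma~\ref{L-Basic}(a). This gives
\[
\begin{array}{c|ccccc}
 n&3&4&5&6&\ge7\\\hline
 1/z&(32,\,32.1)&(153,\,154)&(686,\,687)&(2960,\,2972)&\ge a_1/1.3\\
 \kappa\ge&0.42&0.30&0.23&0.19&0.8/n\\
 M\ge&254&34^2&71^2&143^2&4Q^2
\end{array}
\]
For the last two entries of the last column, put $v=(1-2/Q)^2W^{2/n}$. Then $W\ge1+v+v^2/6\ge\frac{13}6v^{8/13}$ by AM--GM. Hence $\log(Q\sqrt z)=\frac1n\log W\ge0.753/(n-1.2)$, whereas $\log(Q\sqrt{z_1})\le0.345/(n-2)$ by~\eqref{e-z1}. In all cases $W\ge2.12$.

We first show that $S(z)<W^2$. For $\delta\ge2$ this follows from Lemma~\ref{L-Fourier} and~\eqref{e-conv}, as $\kappa>0$. So let $\delta=1$. Put $U=\sum z^f$ and $V=\sum z^g$, and suppose that $UV\ge M$. By truncating we may assume $f,g\le n-1$.

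Let $u,u'$ be the numbers of zeros of $f$ and $g$. Each zero of $f$ is within distance $1$ of each zero of $g$. Exactly $2Q-2$ matrices are within distance $1$ of two given matrices at distance $1$, and exactly $6$ if the two are at distance~$2$. Three matrices at mutual distance $1$ lie in a set $L$ that, up to an isometry, consists of the matrices supported on the first row. Every matrix within distance $1$ of all three lies in~$L$. So, up to exchanging $f$ and $g$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $u'=1$ and $u\le1+(Q-1)^2$;
\item $u'=2$ and $2\le u\le2Q-2$;
\item $3\le u,u'\le6$ and $V\ge U$;
\item $u,u'\ge3$ and all zeros of $f$ and $g$ lie in $L$.
\end{enumerate}
In particular, $uu'\le Q^2$.

\smallskip
\noindent\underline{Case I}: $n=3$ and (ii), (iii) or (iv). The group $\mathrm{GL}_3(\F_2)$ has $21$ elements at distance $1$ from the identity and $98$ at distance $2$. So for $y$ of rank $1$ or $2$ there are $72$ or $56$ matrices $x$ with $x$ and $x+y$ both invertible, and at most $248$ with both singular. Hence $f\le1$ at no more than $248$ points, and $U\le\frac{31}{32}u+8.01$. The same holds for $V$ and~$u'$. As $u+u'\le16$, we get $UV<249<M$.

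\smallskip
\noindent\underline{Case II}: $n\ge4$ and (iv). Let $\bar x$ be $x$ without its first row, and let $j=\rk\bar x$. At most $2^{-j}a_j$ matrices $\bar x$ have rank~$j$. We have $f(x)\ge j-1$. Equality requires that, for every zero $y$ of $g$, the first row of $x-y$ lies in the row space of~$\bar x$. In that event the row space contains a fixed $2$-dimensional space, and there are at most $2^j$ choices for the first row of~$x$. By Lemma~\ref{L-Basic}(b),
\[
 U\le Q\sum_j2^{-j}w_j+\frac1z\sum_jw_j\Gaussian j2_2\Big/\Gaussian n2_2\le\frac{Q(W+1)}2+3<\sqrt M .
\]
The last step uses $W<2.8$ for $n=4$ and $\sqrt M\ge QW/1.23$ for $n\ge5$. The same bound holds for $V$, a contradiction.

\smallskip
\noindent\underline{Case III}: all remaining cases. Put $\tilde g=\max\{g,1\}$ and $\tilde V=\sum z^{\tilde g}\ge V-u'$. Let $e_1$ and $e_2$ be the means of $f$ and $\tilde g$ under the distributions $z^f/U$ and $z^{\tilde g}/\tilde V$. Lemma~\ref{L-Fourier} applies to $(f,\tilde g-1,2)$. Together with Jensen's inequality it gives $zU\tilde Ve^{-\kappa(1+e_1+e_2)}\le Q^{2n}z_1^n=W^2e^{-\kappa n}$. Therefore
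\begin{equation}\label{e-star}
 \kappa\,(n-1-e_1-e_2)\le\log\frac V{V-u'} .
\end{equation}
We show that this is impossible. Both $f$ and $\tilde g$ are at least the distance to some fixed matrix minus~$1$. Put
\[
 T_a=\sum_{a<j<n}(j-a)(a_0+\dots+a_{j+1})z^j .
\]
Then $U\le u+T_0$ and $V\le u'+T_0$, and for each $a\ge0$ we have $e_1\le a+T_a/U$ and $e_2\le a+T_a/\tilde V$. In (i) we also have $U\le1+(W-1)/z$, so $V\ge W^2/(W-1+z)\ge4$.

If $n=3$, then we are in (i), with $T_0\le11.75$, $T_1\le0.5$ and $4.29\le V\le13$. The function
\[
 0.42\Big(1-\frac{11.75\,V}{254}-\frac{0.5}{V-1}\Big)+\log\Big(1-\frac1V\Big)
\]
is concave and is positive at both ends of this interval. This contradicts~\eqref{e-star}.

Let $n\ge4$. Then $w\le1.5$ and $zT_0\le1.12w_2+zW/(1-z)^2\le W^2/18$. Hence $e_1\le V/18$ and $U\ge16$. In (ii) we get $V\ge12$, and $V\ge14.6$ if $n\ge5$. In (iii) we have $V\ge\sqrt M$. There are thus two possibilities.
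\begin{itemize}
\item $V\le11$. Then we are in (i), and the right side of~\eqref{e-star} is less than $0.288$. Moreover $e_1+e_2\le V/18+a+T_a/(V-1)$, which is largest at $V=4$ or $V=11$.
\item $V>11$. Then the right side of~\eqref{e-star} is less than $0.195$, and less than $0.148$ if $n\ge5$. Both $U$ and $\tilde V$ are at least $10$, and one of them is at least $\sqrt M-6$.
\end{itemize}
For $n\le10$ we obtain the following upper bounds, each of which contradicts~\eqref{e-star}.
\[
\begin{array}{c|ccccc}
 n&4&5&6&7&8,9,10\\\hline
 T_1&2&9.1&39&&\\
 T_2&&0.1&0.35&2&Q^2/9000\\
 T_3&&&&&0.4\\\hline
 e_1+e_2\ \text{ if }V\le11&1.89&2.63&2.65&2.89&3.66\\
 e_1+e_2\ \text{ if }V>11&2.28&3.06&3.33&4.21&5.10
\end{array}
\]
For $n\ge11$, Lemma~\ref{L-Basic}(b) and $49w\le64$ give $W(49z)\le3252$. By Jensen's inequality $49^{e_1+1}\le3252/(zU)$, and likewise for~$e_2$. Since $U\tilde V\ge3M/4$ and $z\ge Q^{-2}$, we obtain $e_1+e_2+2\le(2n+21.6)/5.61$. The left side of~\eqref{e-star} then exceeds $0.3$, again a contradiction.

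\smallskip
Thus $S(z_*)<W(z_*)^2$, and~\eqref{e-conv} settles all $z\ge z_*$. Suppose that $S/W^2\ge1$ somewhere in $(0,z_*)$. This ratio tends to $0$ as $z\to0$, so it has an interior maximum, at a point we now call~$z$. Let $e_1,e_2$ be the means of $f,g$ under the distributions proportional to $z^f,z^g$. Differentiating gives $\delta+e_1+e_2=2\mu<1.66$. Hence $\delta=1$, and
\[
 uu'\ge(1-e_1)(1-e_2)\,S(z)/z\ge0.34\,W(z)^2/z\ge1.36\,a_1>Q^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Block}]
By Lemma~\ref{L-Binary} we may assume that $k=n-1$. For $z>z_1$ the result follows from Lemma~\ref{L-Fourier} and~\eqref{e-conv}. We claim that
\[
 Q^nz_1^{n/2}<1+a_1z_1\le2 .
\]
For $n=2$ this is immediate from $z_1=(Q-1)^{-2}$. For $n\ge3$ put $\varepsilon'=x_0+\dots+x_{n-1}\le1/2$. Then $n\varepsilon/(n-1)\le9\varepsilon'/14$, so~\eqref{e-z1} gives $n\log(Q\sqrt{z_1})<0.8\,\varepsilon'<\log(1+\varepsilon')$. Moreover $\varepsilon'\le a_1z_1\le\varepsilon'Q^2z_1<1$. This proves the claim. It follows that $z/(1+a_1z)^2$ is increasing on $(0,z_1]$. As $\delta\ge1$, for $z\le z_1$ we conclude that
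\[
 S(z)\le\frac z{z_1}S(z_1)<\frac z{z_1}(1+a_1z_1)^2\le(1+a_1z)^2\le W(z)^2. \qedhere
\]
\end{proof}

For distributions $\alpha,\alpha'$ on $G$, let $T(\alpha,\alpha')$ be the \emph{largest} value of $\E\,d(x,y)$ over their couplings.

\begin{corollary}\label{C-Entropy}
We have $H(\alpha)+H(\alpha')\le2\log\Lambda(z)+\beta\,T(\alpha,\alpha')$. Equality forces $\alpha=\alpha'=\nu_c$ for some mode~$c$.
\end{corollary}

\begin{proof}
By linear programming duality and total unimodularity, $T(\alpha,\alpha')=\E_\alpha f+\E_{\alpha'}g+\delta$ for some admissible triple. Moreover $H(\alpha)\le\beta\,\E_\alpha f+\log\sum z^f$, with equality only if $\alpha$ is proportional to~$z^f$. The same holds for $\alpha'$ and $g$. Now apply Theorem~\ref{T-Block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Bound}]
Let $X,Y$ be uniform on $A$. Couple them sequentially, maximizing the expected distance at each step. Summing Corollary~\ref{C-Entropy} over the steps gives
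\[
 2\log|A|\le2\sum_i\log\Lambda_i(z)+\beta\,\E\,d(X,Y)\le2\sum_i\log\Lambda_i(z)+\beta r .
\]
Under the additional hypotheses the infimum is attained at some $z<1$ that is bounded away from~$0$. The one-sided derivatives of $\log\Lambda_i$ with respect to $\log z$ are the means $\E_{\nu_c}\varphi_c$ of the modes with $Z_c=\Lambda_i(z)$. Switching modes one block at a time, we find a tuple $c$ with $Z_c=\prod_i\Lambda_i(z)$ and $0\le r/2-\E_{\nu_c}\varphi_c=O(1)$. Let $p$ of its entries differ from~$*$. The sum in~\eqref{e-size} is $\Omega(p^{-1/2})$ for large $p$ by~\eqref{e-LLT}, and it is $\Omega(1)$ for bounded~$p$.
\end{proof}

\section{Optimal Nonlinear Anticodes}\label{S-Opt}

From now on $G=\F^{n\times m}$ with $2\le n\le m$, and $\Pi=G^t$, so that $N=nt$. We write $B_e(p)$ for the ball of radius $e$ about $0$ in~$G^p$. Recall $z_*$ and $\mu_*$ from Lemma~\ref{L-Basic}. Our main result is the following.

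\begin{theorem}[\textbf{Diametric Theorem}]\label{T-Main}
There is a constant $\tau=\tau(q,n,m)$ with the following property. Let $t\ge1$ and $0\le r\le N-\tau$. Suppose that $r$ is even, or that $n$ is odd and $r\ge2\mu_*t$. Then every optimal $r$-anticode in $G^t$ is, up to a translation and a permutation of the blocks, of the form
\[
 B_e(p)\oplus G^{t-p}\qquad\text{with }2e+n(t-p)=r .
\]
\end{theorem}

We first show that large anticodes are close to hybrid ones, and then that small deviations cannot help. Throughout, $0<z\le z_*$ and $W=W(z)=\Lambda(z)$. Implied constants depend only on $q,n,m$ unless stated otherwise.

Fix $\gamma>0$ such that $\|\nu_c-\nu_{c'}\|\ge8\gamma$ for all distinct modes and all $z\le z_*$. The \textbf{mode of a distribution} $\alpha$ on $G$ is the $c$ that minimizes $\|\alpha-\nu_c\|$, with ties broken in a fixed way. We put
\[
 \Delta_c(\alpha)=\log W+\beta\,\E_\alpha\varphi_c-H(\alpha)=D(\alpha\|\nu_c)+\log(W/Z_c).
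\]
Note that $0\le\Delta_c(\alpha)=O(\beta)$ and that $\beta$ is bounded away from~$0$. A pair of random variables $(x,y)$ has \textbf{maximal correlation} at most $\rho$ if $\Cov(F(x),F'(y))\le\rho\sqrt{\Var F(x)\Var F'(y)}$ for all real functions $F,F'$.

\begin{lemma}\label{L-Step}
There is $\rho<1$ such that, for every $z\le z_*$, every pair $\alpha,\alpha'$ of distributions on $G$ has a coupling of maximal correlation at most $\rho$ that is of one of the following two kinds. Here $\Delta=2\log W+\beta\,\E\,d(x,y)-H(\alpha)-H(\alpha')$.
\begin{enumerate}
\item \textbf{Good of mode $c$}: both $\alpha$ and $\alpha'$ are within $\gamma$ of $\nu_c$, and $d(x,y)=\varphi_c(x)+\varphi_c(y)$ almost surely. In this case $\Delta=\Delta_c(\alpha)+\Delta_c(\alpha')$.
\item \textbf{Bad}: $\Delta=\Omega(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to treat a neighborhood of each triple $(z,\alpha,\alpha')$ with $0\le z\le z_*$.

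Suppose that $z>0$ and $\alpha=\alpha'=\nu_c$. We construct a coupling that satisfies $d(x,y)=\varphi_c(x)+\varphi_c(y)$ and whose support is a connected bipartite graph. For $c=*$, let $y-x$ be uniform of rank~$n$; connectedness follows from Lemma~\ref{L-Basic}(d) with $(k,l)=(1,n)$. Otherwise assume $c=0$. Give each of $(x,0)$ and $(0,x)$ the mass $\nu_0(x)$ if $\rk x\ge2$, and $\nu_0(x)/100$ if $\rk x=1$. Spread the remaining rank-one mass evenly over the pairs of rank-one matrices at distance $2$. By Lemma~\ref{L-Basic}(b), a positive mass is left for $(0,0)$. A coupling with connected support has maximal correlation less than~$1$. Adjusting the masses along a spanning tree gives good couplings for all nearby triples.

For any other triple with $z>0$, Corollary~\ref{C-Entropy} and continuity show that the distance-maximizing couplings have $\Delta$ bounded below by a positive constant in a neighborhood. Mixing in a small fixed multiple of the independent coupling preserves this, and bounds the maximal correlation away from~$1$.

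Suppose that $z=0$ and that $\alpha=\alpha'$ is the point mass at~$c$. Nearby, couple so that the events $x\ne c$ and $y\ne c$ are disjoint. This coupling is good, and its maximal correlation is at most $1/2$ once both events have probability at most $1/3$. Near any other triple with $z=0$, the independent coupling has $\E\,d(x,y)$ bounded away from $0$. It is bad because $\beta$ is large.
\end{proof}

We fix one such coupling, with its label, for every triple, and use these in all sequential couplings below.

\begin{lemma}\label{L-Tensor}
Let $X,Y\in G^J$ be sequentially coupled, and put
\[
 \Delta=2|J|\log W+\beta\,\E\,d(X,Y)-H(X)-H(Y).
\]
Then $\Delta=\sum_i\E\Delta^{(i)}\ge0$, where $\Delta^{(i)}$ is the quantity of Lemma~\ref{L-Step} at step~$i$. Moreover:
\begin{enumerate}
\item For any maps $\Phi,\Psi$ from $G^J$ to a set, there is a value $v$ such that $\Phi(X)=\Psi(Y)=v$ fails with probability $O(\PP(\Phi(X)\ne\Psi(Y)))$.
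\item There is a tuple of modes $c$ with $D(X\|\nu_c)+D(Y\|\nu_c)+\log(W^{|J|}/Z_c)=O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\Delta$ is the chain rule.

(a) Let $F_i$ and $F_i'$ be the martingale differences of real functions $F(X)$ and $F'(Y)$, obtained by revealing one coordinate at a time. They are also martingale differences for the joint process. Hence
\[
 \Cov(F,F')=\sum_i\E F_iF_i'\le\rho\sum_i\sqrt{\E F_i^2\,\E F_i'^2}\le\rho\sqrt{\Var F\Var F'},
\]
and so $\E(F-F')^2\ge(1-\rho)\Var F$. Apply this to the indicators of $\Phi=v$ and $\Psi=v$ and sum over~$v$. We obtain $2\PP(\Phi\ne\Psi)\ge(1-\rho)(1-\max_v\PP(\Phi=v))$.

(b) The modes of $\alpha_i$ and $\alpha_i'$ are functions of $X$ and of $Y$, respectively, and they agree if step $i$ is good. By (a) there is $c_i$ such that step $i$ is good of mode $c_i$, except with probability $O(\E\Delta^{(i)}/\beta)$. Therefore $\E\Delta_{c_i}(\alpha_i)+\E\Delta_{c_i}(\alpha_i')=O(\E\Delta^{(i)})$. Now sum over~$i$.
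\end{proof}

\begin{notation}\label{N-K}
For $0<r<N$ define $z$ and $p_0$ by
\[
 \begin{cases}
 \mu(z)=r/(2t),\quad p_0=t,&\text{if }r\le2\mu_*t,\\
 z=z_*,\quad p_0=(N-r)/(n-2\mu_*),&\text{if }r>2\mu_*t .
 \end{cases}
\]
Put $s=\mu p_0$, so that $r=2s+n(t-p_0)$. We consider sequences of pairs $(t,r)$ with $N-r\to\infty$, and hence $p_0\to\infty$. Passing to a subsequence, we may assume that $s\to\infty$ or that $s$ is constant. If $s\to\infty$, put
\[
 \Theta=(1-z)\,\sigma\sqrt{2\pi p_0},\qquad K=W^tz^{-r/2}/\Theta .
\]
Note that $\Theta$ is of order $\sqrt s$. If $s$ is constant, then eventually $r=2s$. We need this case only for even $r$, and there we put $K=|B_s(t)|$.
\end{notation}

The main step is the following stability result. It is essential that the error is linear in~$\eta$.

\begin{theorem}\label{T-Stab}
There is $\eta_0>0$ such that the following holds along any such sequence. Let $A,A'\subseteq G^t$ satisfy $d(X,Y)\le r$ for all $X\in A$ and $Y\in A'$. Suppose that $|A|,|A'|\ge K/2$ and $|A||A'|\ge e^{-\eta}K^2$, where $0\le\eta\le\eta_0$. Let $X,Y$ be independent and uniform on $A$ and~$A'$. Then there is a tuple of modes $\hat c$, with $(1+o(1))p_0$ entries different from~$*$, such that
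\[
 \PP\big(\varphi_{\hat c}(X)+\varphi_{\hat c}(Y)>r\big)=O(\eta)+o(1)
\]
and, eventually, the law of every $X_i$ is within $3\gamma$ of $\nu_{\hat c_i}$.
\end{theorem}

\begin{proof}
Suppose first that $s\to\infty$, and put $L=\log s$. We are free to translate both sets by a common vector and to discard a fraction $o(1)$ of each.

\begin{claim}\label{cl-coarse}
We may assume that there is $c\in\{0,*\}^t$ with the following properties, where $I=\{i\mid c_i=0\}$ has size $p$ and is split into halves $I_1,I_2$.
\begin{enumerate}
\item $p=(1+o(1))p_0$, and $D(X\|\nu_c)$ and $D(Y\|\nu_c)$ are $O(L)$.
\item Every element of $A\cup A'$ satisfies $|\varphi_c-r/2|\le L^2$ and has $(1-1/W)|I_j|+O(s^{2/3})$ nonzero blocks in $I_j$, for $j=1,2$.
\end{enumerate}
\end{claim}

\begin{proof}
Lemma~\ref{L-Tensor} applies with $0\le\Delta\le2t\log W+\beta r-\log(|A||A'|)=O(L)$. In particular $\log|A|=t\log W+\beta r/2+O(L)$. Take $c$ from part (b) of that lemma, and translate so that $c\in\{0,*\}^t$. The logarithm of the density of $X$ with respect to $\nu_c$ is $\beta(\varphi_c(X)-r/2)+O(L)$. Hence $\E|\varphi_c(X)-r/2|=O(L)$.

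Under $\nu_c$, Bernstein's inequality shows that $\varphi_c$ and the two counts of nonzero blocks are within $(s+pz)^{2/3}$ of their means, except with probability $\exp(-\Omega(s^{1/3}))$. By~\eqref{e-DV}, $X$ satisfies the same estimates with probability $1-o(1)$. The mean of $\varphi_c$ under $\nu_c$ is $r/2+(n/2-\mu)(p_0-p)$. Therefore $|p-p_0|=O((s+pz)^{2/3})$, so $p\sim p_0$ and $pz$ is of order~$s$. Discard the elements that violate (b). The relative entropy remains $O(L)$, since the mean absolute value of the logarithm of the density is $O(L)$. The same applies to~$Y$.
\end{proof}

To recover the factor $\Theta$, we reserve some blocks on which one of the two tuples vanishes. Let $\ell=\lceil L^8/z\rceil$, so that $\ell/p=O(L^8/s)$. Given $X$, choose $R$ uniformly among the $\ell$-subsets of $I_1$ on which $X$ vanishes. Independently choose $R'\subseteq I_2$ from $Y$ in the same way. Let $D_R$ be the relative entropy of $R$ with respect to a uniform $\ell$-subset of $I_1$, and define $D_{R'}$ likewise. By Claim~\ref{cl-coarse}(b), the proportion of $\ell$-subsets of $I_1$ on which $X$ vanishes is $W^{-\ell}\exp(O(\ell s^{2/3}/p))=(1+o(1))W^{-\ell}$. Therefore
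\begin{equation}\label{e-plant}
 H(X\mid R)=H(X)+H(R\mid X)-H(R)=\log|A|-\ell\log W+D_R+o(1).
\end{equation}
Since $X$ vanishes on $R$, this also gives
\begin{equation}\label{e-cond}
 \E\,D\big((X_{[t]\setminus R}\mid R)\,\big\|\,\nu_c\big)\le D(X\|\nu_c)+o(1)=O(L),
\end{equation}
where $\nu_c$ is restricted to the blocks outside~$R$.

Let $J=[t]\setminus(R\cup R')$. We now recouple $X$ and $Y$, keeping $R$ and $R'$ independent. Given $(R,R')$, couple $X_J$ and $Y_J$ sequentially, and then complete each tuple according to its conditional law. The laws of $(X,R,R')$ and $(Y,R,R')$ do not change. Let $\Delta=\Delta(R,R')$ be as in Lemma~\ref{L-Tensor}, and let $b$ be the number of bad steps.

Let $f$ be the largest possible value of $\srk(X_{R'})$ given $(R,R',X_J)$. Let $g$ be the largest possible value of $\srk(Y_R)$ given $(R,R',Y_J)$. As $X_R=0$ and $Y_{R'}=0$, the hypothesis on distances gives
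\[
 \xi:=r-d(X_J,Y_J)-f-g\ge0 .
\]

\begin{claim}\label{cl-sharp}
$\E b+\E\xi+D_R+D_{R'}=O(\eta)+o(1)$.
\end{claim}

\begin{proof}
For an integer $j$ put $\Gamma(j)=\sum_{i\le j}z^{j-i}\PP(S_\ell=i)\le1$. Then $|B_j(\ell)|=W^\ell z^{-j}\Gamma(j)$, so
\[
 H(X_{R'}\mid R,R',X_J)\le\ell\log W+\beta\,\E f+\E\log\Gamma(f).
\]
Combining this with~\eqref{e-plant}, the corresponding facts for $Y$, and $|J|=t-2\ell$, we obtain
\begin{equation}\label{e-budget}
 \E\Delta+\beta\,\E\xi+D_R+D_{R'}\le\eta+\E\log(\Theta\,\Gamma(f))+\E\log(\Theta\,\Gamma(g))+o(1).
\end{equation}
In particular $\E\Delta=O(L)$, and so $\E b=O(L)$. Let $k$ be the number of steps $i$ that are not good of mode~$c_i$. A good step of another mode has $\|\alpha_i-\nu_{c_i}\|\ge7\gamma$. So~\eqref{e-cond}, the chain rule and Pinsker's inequality give $\E k=O(L)$.

For $i\in I\cap J$, let $\tilde X_i=X_i$ if step $i$ is good of mode $0$, and let $\tilde X_i$ be a fresh sample from $\nu_0$ otherwise. Let $\tilde D$ be the mean relative entropy of $\tilde X$ given $(R,R')$ with respect to $\nu_0^{I\cap J}$. Define $\tilde D'$ likewise from~$Y$. The kind of a step is determined by the preceding steps. Hence the chain rule and the convexity of relative entropy give
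\begin{equation}\label{e-tilde}
 \tilde D+\tilde D'+\Omega(\E b)\le\E\Delta .
\end{equation}

Put $e=\lfloor(r-n(t-p))/2\rfloor$. By Claim~\ref{cl-coarse}(b) we have $|\srk(X_I)-e|\le L^2+1$ and
\[
 0\le f-\srk(X_{R'})\le r-d(X,Y)\le2L^2+2nk .
\]
Also $|\srk(\tilde X)-\srk(X_{I\cap J})|\le nk$. Thus $\E|f+\srk(\tilde X)-e|=O(L^2)$.

Let $\tilde\Gamma(j)=\max_i\Gamma(i)\exp(-|i-j|/L^3)$. Then $\tilde\Gamma\ge\Gamma$, and $\log\tilde\Gamma$ is $L^{-3}$-Lipschitz. By~\eqref{e-LLT} and the choice of~$\ell$,
\[
 \sum_j\tilde\Gamma(j)\le\sum_j\Gamma(j)+O(L^3)\sum_j|\Gamma(j+1)-\Gamma(j)|=\frac1{1-z}+O(1/L).
\]
Using~\eqref{e-DV} and then~\eqref{e-LLT}, we conclude that
\begin{align*}
 \E\log\Gamma(f)&\le\E\log\tilde\Gamma(e-\srk(\tilde X))+o(1)\\
 &\le\tilde D+\log\E\,\tilde\Gamma(e-S_{p-2\ell})+o(1)\le\tilde D-\log\Theta+o(1).
\end{align*}
The same holds for $g$ and $\tilde D'$. Insert these bounds and~\eqref{e-tilde} into~\eqref{e-budget}.
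\end{proof}

For the rest of the proof, an event is \emph{likely} if it fails with probability $O(\eta)+o(1)$.

\begin{claim}\label{cl-local}
There are a tuple of modes $c'$ and a number $a$, both depending only on $(R,R')$, such that $c'$ vanishes on $R\cup R'$ and the following event is likely: every step $i$ is good of mode $c_i'$, and $\varphi_{c'}(X)\le a$ and $\varphi_{c'}(Y)\le r-a$.
\end{claim}

\begin{proof}
By Claim~\ref{cl-sharp}, the event $b=\xi=0$ is likely. Given $(R,R')$, apply Lemma~\ref{L-Tensor}(a) to the tuples of modes of $(\alpha_i)_{i\in J}$ and $(\alpha'_i)_{i\in J}$. This gives $c'$ on $J$, and we extend it by~$0$. If every step is good of mode $c_i'$ and $\xi=0$, then
\[
 f+\varphi_{c'}(X_J)=r-g-\varphi_{c'}(Y_J).
\]
Given $(R,R')$, the left side is a function of $X_J$ and the right side is a function of~$Y_J$. A second application of Lemma~\ref{L-Tensor}(a) gives their likely common value~$a$.
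\end{proof}

\begin{claim}\label{cl-fixed}
There is a fixed tuple $\hat c$ such that $c'=\hat c$ is likely.
\end{claim}

\begin{proof}
Define $c^X(R)$ to be $0$ on $R$ and, at $i\notin R$, the mode of the law of $X_i$ given~$R$. By Markov's inequality it is likely that the event of Claim~\ref{cl-local} has probability at least $1-\gamma$ given $(R,R')$. The law of $X_i$ given $R$ is the conditional average of $\alpha_i$. So in that case
\begin{equation}\label{e-marg}
 \text{the law of $X_i$ given $R$ is within $2\gamma$ of $\nu_{c_i'}$, for all $i\in J$,}
\end{equation}
and $c^X(R)$ agrees with $c'$ outside~$R'$.

By~\eqref{e-cond} and Pinsker's inequality, the expected number of $i\in I_2$ with $c_i^X(R)\ne0$ is $O(L)$. An independent uniform $\ell$-subset of $I_2$ contains such an index with probability $O(L\ell/p)=o(1)$. Since $D_{R'}=O(1)$, \eqref{e-DV} shows that $R'$ also does so with probability $o(1)$. Hence $c'=c^X(R)$ is likely. By symmetry $c'=c^Y(R')$ is likely as well. As $R$ and $R'$ are independent, this common value is likely equal to a constant.
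\end{proof}

It follows that $\varphi_{\hat c}(X)\le a$ and $\varphi_{\hat c}(Y)\le r-a$ are likely. These events involve only $(X,R,R')$ and $(Y,R,R')$, respectively. So they are also likely for the original independent pair, which gives the stated probability bound. By~\eqref{e-DV}, each fixed $i$ lies in $J$ with probability $1-o(1)$, uniformly in~$i$. Thus~\eqref{e-marg} shows that the law of $X_i$ is within $2\gamma+O(\eta)+o(1)$ of $\nu_{\hat c_i}$. This is less than $3\gamma$ if $\eta_0$ is small. Finally, $D(X\|\nu_c)=O(L)$ now implies that $\hat c$ and $c$ differ in $O(L)$ places.

It remains to treat constant~$s$, where implied constants may depend on~$s$. Now $z$ is of order $1/t$, and $W^tz^{-s}=O(K)$. The sequential coupling on $J=[t]$ therefore satisfies $\Delta+\beta\,\E(r-d(X,Y))=O(1)$. Since $\beta\to\infty$, we get $\E b+\E\xi=o(1)$ with $R=R'=\emptyset$ and $f=g=0$. The proof of Claim~\ref{cl-local} then gives $\hat c=c'$, with failure probability $o(1)$. No entry of $\hat c$ is $*$, because $\log(W/Z_*)\to\infty$ while $\Delta=O(1)$.
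\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
The case $r=0$ is trivial. It suffices to take a sequence as in Notation~\ref{N-K} that satisfies the parity hypothesis, together with optimal $r$-anticodes $A$, and to show that $A$ is eventually of the stated form. By the parity hypothesis there is an integer $p\le t$ with $|p-p_0|\le2$ and $n(t-p)\equiv r\pmod2$; for constant $s$ we take $p=t$. By~\eqref{e-size} and~\eqref{e-LLT}, the corresponding hybrid anticode has size $(1+o(1))K$. Hence $|A|\ge(1-o(1))K$.

Apply Theorem~\ref{T-Stab} with $A'=A$ and $\eta=o(1)$. Then $\PP(\varphi_{\hat c}(X)>r/2)^2=o(1)$, so $A_0=A(\hat c)$ contains all but a fraction $o(1)$ of~$A$. We may assume that $\hat c=(0,\ldots,0,*,\ldots,*)$, and we now let $p\sim p_0$ be its number of zeros. Put $e=(r-n(t-p))/2$. Then
\[
 (1-o(1))K\le|A_0|=Z_{\hat c}\,z^{-r/2}\sum_{j\le e}z^{e-j}\,\PP(S_p=j).
\]
If $s\to\infty$, then $Z_{\hat c}\le W^t$ and~\eqref{e-LLT} force $e$ to be an integer and
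\begin{equation}\label{e-tight}
 |A_0|\sim K,\qquad Z_{\hat c}\sim W^t,\qquad \PP(S_p=e)\sim1/(\sigma\sqrt{2\pi p_0}).
\end{equation}
If $s$ is constant, then $A_0=B_s(t)$. In both cases the \emph{outer layer} $\{\varphi_{\hat c}=r/2\}$ is a fraction $1-z-o(1)$ of $A_0$. Moreover $\PP(S_p=e)=\Omega(p^{-1/2})$, and so $e/p=\mu+o(1)$ by Hoeffding's inequality.

Put $\varepsilon_0=|A\setminus A_0|/|A_0|=o(1)$. Since $A$ is optimal, $|A_0\setminus A|\le\varepsilon_0|A_0|$. We must show that eventually $\varepsilon_0=0$. Let $\mathcal G$ be the group of isometries generated by the permutations of the first $p$ blocks, the invertible row and column operations in each of these blocks, and the translations of the other blocks. It preserves~$A_0$.

\begin{claim}\label{cl-orbit}
In every $\mathcal G$-orbit outside $A_0$, the set $A$ has density $O(\varepsilon_0)$.
\end{claim}

\begin{proof}
Call an element $Y$ of the outer layer \emph{regular} if, for each $a\in[n]$, at least $(e+1)/a$ of its first $p$ blocks have rank at most $n-a$. By Lemma~\ref{L-Basic}(c) and Hoeffding's inequality, this condition fails with $\nu_{\hat c}$-probability $e^{-\Omega(p)}$. So the regular elements form a fraction $\Omega(1)$ of~$A_0$.

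Let $X\notin A_0$ and let $Y$ be regular. Choose integers $0\le k_i\le\rk X_i$ with $k_1+\dots+k_p=e+1$. At most $(e+1)/a$ of them are at least~$a$. After permuting the first $p$ blocks of $X$, we therefore have $k_i+\rk Y_i\le n$ for all $i\le p$. By Lemma~\ref{L-Basic}(d), some element of the orbit of $X$ has distance at least $(e+1)+e+n(t-p)=r+1$ from~$Y$.

Join two elements if their distance exceeds~$r$. Between an orbit $\mathcal O$ outside $A_0$ and an orbit $\mathcal O'$ of regular elements, this gives a non-empty biregular bipartite graph. The neighbors of $A\cap\mathcal O$ lie outside~$A$. So the density of $A$ in $\mathcal O$ is at most the density of $A_0\setminus A$ in~$\mathcal O'$. Averaging over $\mathcal O'$ proves the claim.
\end{proof}

Suppose that $\varepsilon_0>0$ along a subsequence. We enlarge the deviation from $A_0$ until Theorem~\ref{T-Stab} detects it. Fix a small constant $\varepsilon>0$ and put $k=\lfloor\varepsilon/\varepsilon_0\rfloor$. Choose $\pi_1,\ldots,\pi_k\in\mathcal G$ independently and uniformly, and set
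\[
 A^+=A_0\cup\bigcup_j\pi_jA,\qquad A^-=A_0\cap\bigcap_j\pi_jA .
\]
The sets $A_0$ and $\pi_jA$ are $r$-anticodes, so all distances between $A^+$ and $A^-$ are at most~$r$. We have $|A^-|\ge(1-\varepsilon)|A_0|$ and $|A^+|\le(1+\varepsilon)|A_0|$. If $A$ has density $\delta$ in an orbit outside $A_0$, then the expected density of $A^+$ there is $1-(1-\delta)^k\ge k\delta(1-k\delta)$. By Claim~\ref{cl-orbit} we can therefore choose the $\pi_j$ so that
\[
 |A^+\setminus A_0|\ge(\varepsilon-O(\varepsilon^2)-o(1))\,|A_0| .
\]
Then $|A^+||A^-|\ge(1-O(\varepsilon^2)-o(1))K^2$, and Theorem~\ref{T-Stab} applies to $A^+,A^-$ with $\eta=O(\varepsilon^2)+o(1)$.

The uniform distributions on $A^+$ and $A$ are at distance $O(\varepsilon)+o(1)$, while distinct modes are $8\gamma$ apart. So the theorem returns the same tuple~$\hat c$. For independent uniform $X\in A^+$ and $Y\in A^-$ it gives
\[
 \PP(\varphi_{\hat c}(X)+\varphi_{\hat c}(Y)>r)=O(\varepsilon^2)+o(1).
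\]
But this event occurs whenever $X\notin A_0$ and $Y$ is in the outer layer, which has probability $\Omega(\varepsilon)$. For small $\varepsilon$ this is a contradiction. Hence eventually $A\subseteq A_0$, and $A=A_0$ by optimality.
\end{proof}

The proof also identifies which hybrid anticodes are optimal.

\begin{corollary}\label{C-Final}
Let $r$ satisfy the parity hypothesis of Theorem~\ref{T-Main}, and let $z,p_0$ be as in Notation~\ref{N-K}.
\begin{enumerate}
\item If $r\to\infty$ and $N-r\to\infty$, then every optimal $r$-anticode has $p=(1+o(1))p_0$ and cardinality
\[
 (1+o(1))\,\frac{W(z)^t\,z^{-r/2}}{(1-z)\,\sigma\sqrt{2\pi p_0}} .
\]
\item Let $\varepsilon>0$ and let $t$ be large. If $r\le(2\mu_*-\varepsilon)t$, then the optimal $r$-anticodes are exactly the balls of radius $r/2$. If $(2\mu_*+\varepsilon)t\le r\le(n-\varepsilon)t$, then the ball of radius $\lfloor r/2\rfloor$ is not optimal.
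\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) was shown with~\eqref{e-tight}, and it implies the last statement of (b). If $r\le(2\mu_*-\varepsilon)t$, then $W/Z_*$ is bounded away from $1$, so $Z_{\hat c}\sim W^t$ forces $p=t$. For bounded $r$ the proof gave $p=t$ directly.
\end{proof}

\begin{example}
For $n=2$ we have
\[
 z_*=\frac1{(Q-1)(Q-q)},\qquad \mu_*=\frac{(q+1)(Q-1)+2}{Q^2},
\]
and the transition occurs at $r/N=\mu_*$. This is $11/16$ for $\F_2^{2\times2}$ and $34/81$ for $\F_3^{2\times2}$. Above the transition, the ball factor of an optimal anticode over $\F_3^{2\times2}$ occupies about $81(N-r)/94$ blocks. For $t=7$ and $r=8$ this number is about $5.2$. The largest anticode found in~\cite{BGR} for these parameters is $B_2(5)\oplus G^2$, in agreement with the formula, although Theorem~\ref{T-Main} is not claimed to apply to so small a case.
\end{example}

Some cases remain open. Our proof gives no explicit value of $\tau$, and it does not describe the optimal anticodes for $r>N-\tau$ or for blocks of mixed sizes. For the odd diameters not covered by Theorem~\ref{T-Main}, the rate is given by Theorem~\ref{T-Bound}. The case $r=1$ shows that an exact description there must also allow a proper linear anticode inside a block.

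\end{document}
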